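\documentclass[twocolumn,prl,floatfix]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{times}

\newcommand{\qea}{q_{\rm EA}}
\newcommand{\PJ}{P_{\cal J}}
\newcommand{\IJ}{I_{\cal J}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Rigorous bounds on the fraction of peaked samples in the
Edwards-Anderson and Sherrington-Kirkpatrick spin glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}

The fraction $\Delta$ of samples with a tall peak at small overlap has
been used to argue that the three-dimensional Edwards-Anderson spin glass
differs from the Sherrington-Kirkpatrick model. We prove bounds on
$\Delta$ for both models. For Gaussian couplings on any graph, a
finite-size inequality bounds $\Delta$ from below in terms of the mean
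weight $I$ at small overlap. It implies that $\Delta\to1$ if $I$ stays
positive and the outer peak becomes a $\delta$ function. For the
Sherrington-Kirkpatrick model with $N$ spins, at every temperature below
$T_c$, we show that a sample has small-overlap weight below $\epsilon$
with probability $\epsilon^{I+o(1)}$, for all subexponentially small
$\epsilon$. No Gaussian spin glass with the same $I$ has a smaller
exponent. As a result, $1-\Delta\ge N^{-I/2-o(1)}$ in the mean-field
model itself.

\end{abstract}

\maketitle

Whether short-range spin glasses order in the same way as their
mean-field counterpart is a long-standing question. Simulations approach
it by computing one observable in both the Edwards-Anderson (EA) model
\cite{ea} and the Sherrington-Kirkpatrick (SK) model \cite{sk} and
comparing the trends with system size. Such a comparison can be
interpreted only if one knows how fast the observable can change. Here we
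bound that rate for the fraction of peaked samples.

For the SK model, Parisi's replica symmetry breaking (RSB) solution
\cite{parisi} is now established. Lopatto \cite{lopatto} proved that the
Parisi measure is supported on an interval, and Aronow and Lopatto
\cite{al} proved that it governs the overlaps of the unperturbed model.
Both results describe the limit of infinitely many spins at fixed
resolution.

For the EA model the competing scenarios remain open. The droplet picture
\cite{fh,bm} and the chaotic pairs picture \cite{ns} have one pair of pure
states in a large volume, while the RSB picture has many. Mean-field
behavior has been proved for local overlaps when the dimension tends to
infinity \cite{almp}, but not in any fixed dimension.

Yucesoy, Katzgraber, and Machta \cite{ykm} introduced the fraction
$\Delta$ of samples with a tall peak at small overlap. They found that the
mean weight $I$ at small overlap hardly depends on size in either model,
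whereas $\Delta$ grows for the SK model and levels off for the EA model.
They read this as evidence for a single pair of states. Billoire
{\em et al.}~\cite{comment} saw $\Delta$ grow in larger EA systems and
attributed the plateau to slowly sharpening peaks, an interpretation that
was contested \cite{reply}. Middleton \cite{middleton} showed in toy models
that sharpening can also hide droplet behavior. Later studies
\cite{wittmann,cumulative} did not settle the matter. All of this work is
numerical or heuristic, and we know of no earlier rigorous bound on the
size dependence of $\Delta$.

We prove a lower bound on $\Delta$ for every Gaussian spin glass and an
upper bound for the SK model. Both rest on the fact that the disorder is
log-concave when conditioned on replicas, as used in
Refs.~\cite{alq,almp}. The upper bound also needs a way to reweight states
by a nonlinear function of the overlap. We obtain it from polynomials of
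the coupling matrix.

\paragraph*{Models and Definitions.---}

The Hamiltonian is ${\cal H}=-\sum J_{ij}S_iS_j$, with $N$ spins
$S_i=\pm1$ and the sum over the edges of a graph. The couplings are
independent centered Gaussians and form a sample ${\cal J}$. The EA model
has a periodic cubic lattice and unit variance. The SK model has the
complete graph and variance $1/N$, so that $T_c=1$.

Let $G$ be the Gibbs measure at temperature $T=1/\beta>0$ and
$\langle\cdot\rangle$ its expectation. Replicas $S^1,S^2,\dots$ are drawn
independently from $G$ and have overlaps $q_{ab}=S^a\cdot S^b/N$. The
symbols $\Pp$ and $\E$ refer to both the sample and the replicas. The
overlap density $\PJ(q)=(N/2)\,G^{\otimes2}(q_{12}=q)$ is even in $q$,
and its disorder average is $P(q)$. We study
\begin{align}
\IJ(q_0)&=G^{\otimes2}(|q_{12}|<q_0),\qquad I=\E\,\IJ(q_0),\nonumber\\
\Delta(q_0,\kappa)&=\Pp\Big[\max_{|q|<q_0}\PJ(q)>\kappa\Big],\\
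W(q_0,\kappa)&=\Pp\big[\,|q_{12}|<q_0,\ \PJ(q_{12})\le\kappa\,\big].\nonumber
\end{align}
Thus $W/I$ is the share of the small-overlap weight that lies outside
peaks taller than $\kappa$. We call an event {\em negligible} if its
probability is at most $e^{-cN}$ for large $N$. The constants $c,C>0$
never depend on $N$.

For the SK model at fixed $T<1$, let $\zeta$ be the Parisi measure and
$x(r)=\zeta([0,r])$. We use three known facts.

(F1) The support of $\zeta$ is $[0,\qea]$, with $0<\qea<1$. There is a
smooth density below $\qea$ and an atom at $\qea$ \cite{lopatto}.

(F2) The array $(q_{ab})$ converges in law to $(s_as_bR_{ab})$, where the
$s_a$ are independent fair signs, independent of $R$. The exchangeable
array $R$ satisfies $R_{23}\ge\min(R_{12},R_{13})$. The law of $R_{12}$ is
$\zeta$, and given $R_{12}$ the law of $R_{13}$ is
$\frac12(\zeta+\delta_{R_{12}})$ \cite{al}. In particular, $I\to x(q_0)$
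for $q_0<\qea$.

(F3) For $\delta>0$, the event $|q_{12}|>\qea+\delta$ is negligible.

The last fact is a combination of two results. Let $\Gamma(r)$ be the mean
squared magnetization at level $r$ of the Parisi solution. By the
Guerra-Talagrand bound \cite{talagrand,chen}, the pressure of two replicas
constrained to overlap $r\in[0,1]$ is asymptotically at most twice the
Parisi value minus $c[\Gamma(r)-r]^2$. Further, $\Gamma(\qea)=\qea$,
$\Gamma'(\qea)\le1$, and $\Gamma(1)<1$, and on $(\qea,1)$ the function
$\Gamma'$ first strictly decreases and then strictly increases, where
either part may be empty \cite{lopatto}. Hence $\Gamma(r)<r$ on
$(\qea,1]$, and Gaussian concentration of the free energy gives (F3).

\paragraph*{Results.---}

The first theorem applies to the EA model in every dimension.

\begin{theorem}
For any graph, variances, temperature, and $N$, if $I>0$ then, for all
$\epsilon,\kappa>0$,
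\begin{align}
\Pp[\IJ(q_0)\le\epsilon]&\le(e\epsilon/I)^{I},\label{eq:weight}\\
1-\Delta(q_0,\kappa)&\le(eW/I)^{I/(1+I)}.\label{eq:floor}
\end{align}
Suppose that, as $N\to\infty$, $P(q)$ converges weakly to a limit with an
atom at the largest point of its support. Then $W\to0$ for all $q_0$ and
$\kappa$. If also $\liminf I>0$, then $\Delta(q_0,\kappa)\to1$.
\end{theorem}

The atom is the $\delta$ function at $\qea$. It is present in all three
pictures and is assumed in Ref.~\cite{ykm}. Under that assumption, the
plateau of $I$ and the plateau of $\Delta$ reported there cannot both
persist. No ultrametricity or other mean-field property is needed for this
conclusion.

Our main result is that the SK model attains the exponent in
Eq.~(\ref{eq:weight}) on all subexponential scales. This limits the growth
of $\Delta$.

\begin{theorem}
Consider the SK model at fixed $T<1$. Fix $0<q_0<\qea$ and put $x=x(q_0)$.

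(a) If $\epsilon_N\to0$ and $|\ln\epsilon_N|=o(N)$, then
\begin{equation}
\Pp[\IJ(q_0)\le\epsilon_N]=\epsilon_N^{\,x+o(1)}.\label{eq:md}
\end{equation}

(b) If $\kappa_N=o(\sqrt N)$ and $|\ln\kappa_N|=o(N)$, then
\begin{equation}
1-\Delta(q_0,\kappa_N)\ge\big(\kappa_N/\sqrt N\big)^{x+o(1)}.
\label{eq:ceiling}
\end{equation}
If also $\kappa_N\to0$, then $1-\Delta(q_0,\kappa_N)\le\kappa_N^{\,x+o(1)}$.

(c) For fixed $\kappa$, $\Delta(q_0,\kappa)\to1$, but
\begin{equation}
1-\Delta(q_0,\kappa)\ge N^{-x/2-o(1)}.\label{eq:slow}
\end{equation}
\end{theorem}

The power $\epsilon^x$ is familiar from the mean-field distribution of
weights when $N\to\infty$ is taken before $\epsilon\to0$
\cite{mpstv,cumulative}. That limit gives no rate for $\Delta$, because a
peak of weight $N^{-1/2}$ can already have height of order one.
Equation~(\ref{eq:md}) reaches this scale and far smaller ones. The two
bounds in (b) have the same exponent when $\kappa_N$ decays faster than
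every power of $N$.

The theorems allow a direct comparison. Suppose that the EA and SK models
have the same limiting $I>0$, and that EA peaks sharpen so that
$W\le N^{-s}$ for some $s>0$. Then, up to terms $o(\ln N)$, the quantity
$-\ln(1-\Delta)$ is at least $[sI/(1+I)]\ln N$ for the EA model and at most
$(I/2)\ln N$ for the SK model. The EA model can therefore lag behind only
by a constant factor.

\paragraph*{Proof of Theorem 1.---}

By gauge symmetry $S^1$ is uniformly distributed, and the law of any
gauge-invariant quantity is unchanged by conditioning on $S^1$. For a set
$A$ of overlap values, let $g=G(q_{12}\in A)$, with $S^1$ held fixed, and
let $m=\E g$. Define
\[
Z_t=\sum_{S^2}\exp\big(-\beta{\cal H}(S^2)-t\,1[q_{12}\notin A]\big).
\]
With $\gamma$ the Gaussian density of the couplings,
\[
\E\frac1{g+e^{-t}(1-g)}
=2^N\!\int\gamma({\cal J})\,\frac{e^{-\beta{\cal H}(S^1)}}{Z_t}\,d{\cal J}.
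\]
Since $\ln Z_t$ is jointly convex in $({\cal J},t)$, Pr\'ekopa's theorem
\cite{prekopa} shows that the integral is log-concave in $t$. At $t=0$ it
equals $1$ and has logarithmic derivative $1-m$. Hence
\begin{equation}
\E\frac1{g+\lambda(1-g)}\le\lambda^{m-1},\qquad 0<\lambda\le1.
\label{eq:prekopa}
\end{equation}
By Jensen's inequality, the same bound holds with $g$ replaced by its Gibbs
average over $S^1$. For $A=(-q_0,q_0)$ that average is $\IJ$.

Let $Y$ be either $g$ or this average, and let $U$ be an event with
$\E[Y|U]\le\epsilon$. Restricting Eq.~(\ref{eq:prekopa}) to $U$ and using
Jensen's inequality again gives $\Pp(U)\le(\lambda+\epsilon)\lambda^{m-1}$.
For $0<\epsilon<m$ we take $\lambda=\epsilon/m$ and obtain
\begin{equation}
\Pp(U)\le(e\epsilon/m)^m.\label{eq:event}
\end{equation}
This is trivial for $\epsilon\ge m$. Equation~(\ref{eq:weight}) follows.
If $U$ is the set of unpeaked samples, then $\E[\IJ1_U]\le W$. Taking
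$\epsilon=W/\Pp(U)$ gives Eq.~(\ref{eq:floor}).

It remains to show that $W\to0$. Pass to a subsequence along which the
overlap array converges. By the Dovbysh-Sudakov theorem \cite{panchenko},
the limit is $q_{ab}=h^a\cdot h^b$ for $a\ne b$, where the $h^a$ are drawn
independently from a random measure ${\cal G}$ on a separable Hilbert
space. Let $\qea$ be the top of the support of the limiting $P(q)$ and
$p>0$ its mass. Every $h$ in the support of ${\cal G}$ has $|h|^2\le\qea$,
since two samples close to $h$ have overlap close to $|h|^2$.

Apply Eq.~(\ref{eq:event}) with $A=[\qea-\delta,1]$, where $\qea-\delta$
is not an atom. The moments of $g$ converge to those of
$g_\delta={\cal G}(h:h^1\cdot h\ge\qea-\delta)$. Therefore
$\Pp(g_\delta<\epsilon)\le(e\epsilon/p)^p$ for $\epsilon<p/e$. As
$\delta\downarrow0$, $g_\delta$ decreases to a limit that is at most
${\cal G}(\{h^1\})$. So ${\cal G}(\{h^1\})>0$ almost surely, and
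${\cal G}$ is purely atomic.

The limit in law of $\PJ$ is the distribution of $h^1\cdot h^2$ under
${\cal G}^{\otimes2}$, which is then purely atomic too. Any joint limit of
the measure with density $\PJ\,1[\PJ\le\kappa]$ is dominated by it and has
density at most $\kappa$. It must vanish, so $W\to0$.
\hfill$\square$

\paragraph*{Overlaps and the Coupling Matrix.---}

From now on we treat the SK model. It suffices to prove Theorem~2 along a
further subsequence of any given subsequence of sizes. Adding independent
diagonal couplings of variance $2/N$ leaves $G$ unchanged. The symmetric
matrix $J$ then has density proportional to $e^{-N\tr J^2/4}$, and
$G(S)=e^{\beta S\cdot JS/2}/Z$. The event $\|J\|>3$ is negligible.

Fix a smooth, compactly supported function $\chi$ equal to $1$ on
$[-3,3]$. For a polynomial $\phi$, set
\[
c_\phi(a,b)=N^{-1}S^a\cdot(\chi\phi)(J)\,S^b.
\]
This is bounded, and it is Lipschitz in $J$ for the Frobenius norm
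$\|\cdot\|_F$, uniformly in $N$.

\begin{lemma}
For every odd continuous function $f$ and every $\eta>0$, there is a
polynomial $\phi$ such that the event $|c_\phi(1,2)-f(q_{12})|>\eta$ is
negligible.
\end{lemma}

{\em Proof.} We first show that $c_\phi$ is some function of the overlap.
Given $S^1,\dots,S^n$, the density of $J$ is proportional to
\[
\exp\Big(-\frac N4\tr J^2+\frac\beta2\sum_{a\le n}S^a\cdot JS^a-n\ln Z\Big).
\]
Since $\ln Z$ is convex, the Hessian of the exponent is at most $-N/2$.
An $L$-Lipschitz function therefore has conditional variance at most
$2L^2/N$, and its deviations of any fixed size are negligible
\cite{bl,ledoux}.

By gauge and permutation symmetry, $\E[c_\phi(1,1)|S^1]$ is a constant
$d_{\phi,N}$, and $\E[c_\phi(1,2)|S^1,S^2]$ is an odd function
$\xi_{\phi,N}(q_{12})$. Flipping $k$ spins of $S^2$ changes $c_\phi(1,2)$
by at most $C\sqrt{k/N}$. It also tilts the conditional density by
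$e^{\tr JB}$, with $\|B\|_F\le C\sqrt{kN}$. If this tilt is switched on
gradually, the derivative of the mean is a covariance, bounded by
$C\|B\|_F/N$. Thus
$|\xi_{\phi,N}(r)-\xi_{\phi,N}(r')|\le C|r-r'|^{1/2}$.

Along a subsequence, then, $d_{\phi,N}\to d_\phi$ and
$\xi_{\phi,N}\to\xi_\phi$ uniformly, for every $\phi$. The limits are
linear in $\phi$, and $\xi_\phi$ is odd and continuous. Outside negligible
events, and up to any fixed error,
\begin{equation}
c_\phi(a,a)\simeq d_\phi,\qquad
c_\phi(a,b)\simeq\xi_\phi(q_{ab})\quad(a\ne b).\label{eq:conc}
\end{equation}

Next we derive an identity for these functions. Define Chebyshev
polynomials by $\sum_kz^kU_k(y)=(1-zy+z^2)^{-1}$, with $U_{-1}=0$, and a
bilinear product by $U_j\star U_k=U_{j+k+1}$. Let $E_N$ be an event that
depends only on $S^1,\dots,S^n$ and has probability $e^{-o(N)}$. Write
$\E'$ for expectation given $E_N$. We claim that, for $a,b\le n$,
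\begin{multline}
n\,\E'\big[c_\phi(a,n+1)\,c_\psi(n+1,b)\big]\\
=\E'\Big[\sum_{\ell\le n}c_\phi(a,\ell)\,c_\psi(\ell,b)
-\frac{c_{\phi\star\psi}(a,b)}\beta\Big]+o(1).\label{eq:ward}
\end{multline}
Negligible events remain negligible given $E_N$, and $\|J\|>3$ contributes
exponentially little to any fixed moment of $\|J\|$. We may therefore drop
$\chi$.

Take $v=U_j(J)S^a$ and $v'=U_k(J)S^b$, and integrate $N^{-1}v\cdot Jv'$ by
parts in the explicit factor $J$. This replaces $J_{il}$ by $N^{-1}$ times
the derivative in the direction $e_ie_l^T+e_le_i^T$. Differentiating the
$n$ Gibbs weights gives
\[
\frac\beta{N^2}\Big[\sum_{\ell\le n}(v\cdot S^\ell)(v'\cdot S^\ell)
-n(v\cdot S^{n+1})(v'\cdot S^{n+1})\Big].
\]
The generating function gives $dU_k=\sum_{s+t=k-1}U_s\,dJ\,U_t$. Hence
differentiating $v'$ contributes
\[
\sum_{s+t=k-1}\frac{\tr U_s(J)}N\,\frac{v\cdot U_t(J)S^b}N+O(1/N).
\]
By the semicircle law, $N^{-1}\tr U_s(J)\simeq\delta_{s0}$ outside
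negligible events. This term is therefore $c_{U_jU_{k-1}}(a,b)+o(1)$.
Likewise $v$ contributes $c_{U_{j-1}U_k}(a,b)+o(1)$. Since
$yU_jU_k-U_jU_{k-1}-U_{j-1}U_k=U_{j+k+1}$, Eq.~(\ref{eq:ward}) follows.

We evaluate Eq.~(\ref{eq:ward}) using Eq.~(\ref{eq:conc}) and (F2). For
$n=1$ it gives
\begin{equation}
d_\phi^2-d_{\phi\star\phi}/\beta=\int\xi_\phi^2\,d\zeta.\label{eq:one}
\end{equation}
For $n=2$, let $E_N$ confine $q_{12}$ to a subinterval of $(0,\qea)$. By
(F1) and continuity, for all $0\le r<\qea$,
\begin{equation}
d_\phi\xi_\psi(r)+\xi_\phi(r)d_\psi-\frac{\xi_{\phi\star\psi}(r)}\beta
=M[\xi_\phi,\xi_\psi](r).\label{eq:two}
\end{equation}
Here $M[f,g](r)$ is twice the mean of $f(R_{13})g(R_{23})$ given
$R_{12}=r$. By (F2),
\begin{multline}
M[f,g](r)=\int_{[0,r]}fg\,d\zeta+x(r)f(r)g(r)\\
+\int_{(r,\qea]}\big[f(r)g(s)+f(s)g(r)\big]\,\zeta(ds).\label{eq:M}
\end{multline}

Write $\xi_k$ and $d_k$ for $\phi=U_k$. Then $d_0=1$, and $\xi_0(r)=r$ on
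$[0,\qea]$. Put
\[
\lambda_k(r)=d_k-\int\xi_k\big(\max(r,s)\big)\,\zeta(ds).
\]
Take $\phi=U_0$ and $\psi=U_k$ in Eq.~(\ref{eq:two}). By induction each
$\xi_k$ is smooth on $(0,\qea)$, and differentiation gives
\[
\xi_{k+1}'=\beta(\lambda_0\xi_k'+\lambda_k),\qquad
\lambda_k'=-x\,\xi_k'=\lambda_0'\,\xi_k'.
\]
It follows, again by induction, that $\xi_k'$ is a polynomial in
$\lambda_0$ of degree $k$ with positive leading coefficient. The function
$\lambda_0$ is strictly decreasing, because $x(r)>0$ for $r>0$. By the
Weierstrass theorem, the $\xi_k'$ span a dense subspace of $C[0,\qea]$.

We can therefore choose $\phi$ with $|\xi_\phi-f|<\eta/2$ on
$[-\qea,\qea]$, and by continuity on a slightly larger interval.
Equation~(\ref{eq:conc}) and (F3) complete the proof. \hfill$\square$

We also need ultrametricity to survive in rare samples. The following
argument is in the spirit of Ref.~\cite{prt}.

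\begin{lemma}
For $0<q_0<q_1<\qea$, the event that $|q_{12}|\ge q_1$,
$|q_{13}|\ge q_1$, and $|q_{23}|\le q_0$ is negligible.
\end{lemma}

{\em Proof.} Suppose not. There are at most $(N+1)^3$ overlap triples, so
along a subsequence one of them defines an event $E_N$ of probability
$e^{-o(N)}$ inside the given event. We may assume that these overlaps
converge to $r_{ab}$. By (F3), $|r_{ab}|\le\qea$. Reversing replicas $2$
and $3$ if necessary, we have $r_{12},r_{13}\ge q_1$.

Choose a nonzero odd continuous $h$ supported in $q_0<|r|<q_1$. By (F1),
$H=\int h^2d\zeta>0$. Take $\phi$ with $|\xi_\phi-h|\le\eta$ on
$[-\qea,\qea]$. The $3\times3$ matrix
$3\,\E'[c_\phi(a,4)c_\phi(b,4)]$ is positive semidefinite. By
Eqs.~(\ref{eq:conc}) and (\ref{eq:ward}) it converges to a matrix $K$
with entries
\begin{align*}
K_{aa}&=d_\phi^2-d_{\phi\star\phi}/\beta+\textstyle\sum_{b\ne a}\xi_\phi(r_{ab})^2,\\
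K_{ab}&=2d_\phi\xi_\phi(r_{ab})-\xi_{\phi\star\phi}(r_{ab})/\beta
+\xi_\phi(r_{a\ell})\xi_\phi(r_{b\ell}),
\end{align*}
where $\ell$ is the third index.

The function $h$ vanishes at every $r_{ab}$. Equation~(\ref{eq:M}) gives
$M[h,h](r)=H$ for $q_1\le r<\qea$ and $M[h,h](r)=0$ for $0\le r\le q_0$.
The left side of Eq.~(\ref{eq:two}) is odd and continuous in $r$. Hence
Eqs.~(\ref{eq:one}) and (\ref{eq:two}) give
\[
K=H\begin{pmatrix}1&1&1\\1&1&0\\1&0&1\end{pmatrix}+O(\eta),
\]
with an error constant that depends only on $h$. On the vector $(1,-1,-1)$
the quadratic form is $-H+O(\eta)$. For small $\eta$ this is negative, a
contradiction. \hfill$\square$

\paragraph*{Proof of Theorem 2.---}

The upper bound in (a) follows from Eq.~(\ref{eq:weight}), since $I\to x$.
For the lower bound we deform typical samples so that one cluster of states
takes almost all the weight. Reweightings of this kind underlie Panchenko's
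invariance principle \cite{panchenko}. Here their strength diverges with
$N$.

Fix $q_0<q_1<q_2<\qea$ and $0<\eta<1/8$. Let $f$ be odd and continuous,
equal to $0$ on $[0,q_1]$, equal to $1$ on $[q_2,1]$, and linear in
between. Take $\phi$ from Lemma~1 and put $t=|\ln\epsilon_N|/(1-8\eta)$,
so that $t\to\infty$ and $t=o(N)$. Condition on $S^1$, and let $\nu$ be the
resulting law of $J$, with density $p$. Define
\[
J'=J+t\,u(J),\quad u=\frac{2\,vv^T}{\beta N^2},\quad v=(\chi\phi)(J)S^1.
\]
Passing from $J$ to $J'$ multiplies the Boltzmann factor of $S^2$ by
$e^{tY}$, where $Y=c_\phi(1,2)^2\le C$.

We first compute the cost of this map. We have $\|u\|_F\le C/N$. The
derivative $Du$ has operator norm at most $C/N$. Its rank is at most $N$,
because $u$ depends on $J$ only through $v$. For large $N$ the map is
therefore a diffeomorphism, and
\begin{equation}
\ln\frac{p(J')\det(1+tDu)}{p(J)}
=tX-\ln\langle e^{tY}\rangle+O(t^2/N),\label{eq:jac}
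\end{equation}
where
\[
X=\operatorname{div}u-\tfrac N2\tr(Ju)+c_\phi(1,1)^2.
\]
The variable $X$ is bounded uniformly in $N$. Since
$\int\operatorname{div}(pu)=0$, we have $\E X=\E\langle Y\rangle$. By
Lemma~1 and (F2),
\begin{equation}
\E X\ge1-x(q_2)-3\eta-o(1).\label{eq:EX}
\end{equation}

Let $\Omega$ be the set of $J$ with the following three properties.

(i) The configurations $S^2$ with $|Y-f(q_{12})^2|>3\eta$ have weight at
most $e^{-cN}$.

(ii) The pairs $(S^2,S^3)$ in the event of Lemma~2 have weight at most
$e^{-cN}$.

(iii) The configurations with $|q_{12}|\ge q_2$ have weight at least
$e^{-\eta t}$.

Properties (i) and (ii) hold with probability tending to one, by the two
lemmas and Markov's inequality. So does (iii), by Eq.~(\ref{eq:event}) with
$m\to1-x(q_2)>0$. Thus $\nu(\Omega)\to1$. On $\Omega$, because $t=o(N)$,
\begin{equation}
\tfrac12e^{(1-4\eta)t}\le\langle e^{tY}\rangle\le2e^{(1+3\eta)t}.
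\label{eq:norm}
\end{equation}

For $J\in\Omega$, the configurations with $|q_{12}|<q_1$ have weight at
most $4e^{-(1-7\eta)t}$ in the sample $J'$. A pair with $|q_{23}|<q_0$
either contains such a configuration or is counted in (ii). Hence, for
large $N$,
\[
I_{J'}(q_0)\le8e^{-(1-7\eta)t}+e^{2Ct-cN}\le\epsilon_N.
\]
The event $\IJ(q_0)\le\epsilon_N$ is gauge invariant, so its probability is
at least the $\nu$-measure of the image of $\Omega$. Change variables with
Eq.~(\ref{eq:jac}) and apply Jensen's inequality on $\Omega$. Since $X$ is
bounded, $\E[X|\Omega]=\E X+o(1)$. Equations~(\ref{eq:EX}) and
(\ref{eq:norm}) then give
\[
\Pp[\IJ(q_0)\le\epsilon_N]\ge\exp\big\{-t\,[x(q_2)+6\eta+o(1)]\big\}.
\]
Letting $\eta\to0$ and $q_2\downarrow q_0$ proves (a).

To pass from weights to heights, fix $q_0<q_1<\qea$. We claim that if
$\|J\|\le3$, then
\begin{equation}
\max_{|q|<q_0}\PJ(q)\le C\sqrt N\,\IJ(q_1)+e^{-cN}.\label{eq:height}
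\end{equation}
We use a Hubbard-Stratonovich decomposition, as in Ref.~\cite{bb}. Let
$A=\beta(J+4)$, which is positive definite, and set
$y^a=AS^a+A^{1/2}z^a$ with independent standard Gaussian vectors $z^a$.
Given $y^1$ and $y^2$, the spins $S_i^a$ are independent, with
probabilities proportional to $e^{y_i^aS_i^a}$.

Outside a negligible event $|y^1|\le C\sqrt N$, so at least half of the
$|y_i^1|$ are bounded by a constant. Then $Nq_{12}$ is a sum of independent
signs with variance at least $cN$, and each of its values has conditional
probability at most $C/\sqrt N$ \cite{petrov}. By Hoeffding's inequality,
$q_{12}$ is within $(q_1-q_0)/2$ of its conditional mean, up to probability
$e^{-cN}$. Distinguishing whether that mean is smaller than $(q_0+q_1)/2$
in absolute value, we find, for $|q|<q_0$,
\[
\Pp(q_{12}=q\,|\,J,y)\le\frac C{\sqrt N}\,\Pp(|q_{12}|<q_1\,|\,J,y)+e^{-cN}.
\]
Averaging over $y$ and multiplying by $N/2$ gives Eq.~(\ref{eq:height}).

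A sample with $\|J\|\le3$ and $\IJ(q_1)\le\kappa_N/(2C\sqrt N)$ is
therefore unpeaked for large $N$. Part (a) at $q_1$, followed by
$q_1\downarrow q_0$, gives Eq.~(\ref{eq:ceiling}). Conversely, an unpeaked
sample has $\IJ(q_0)\le3\kappa_N$, so Eq.~(\ref{eq:weight}) gives the upper
bound in (b). Finally, Eq.~(\ref{eq:slow}) is a special case of
Eq.~(\ref{eq:ceiling}), and $\Delta\to1$ follows from Theorem~1, (F1), and
(F2). \hfill$\square$

\paragraph*{Conclusions.---}

We have bounded the fraction of peaked samples from below for every
Gaussian spin glass and from above for the SK model. In both bounds the
rate is set by the mean weight $I$, which is small at the temperatures used
in simulations. The SK model has the smallest possible exponent for samples
that lack small-overlap weight, and its $\Delta$ approaches unity no faster
than $N^{-I/2}$. Slow growth of $\Delta$ is therefore a feature of the
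mean-field solution itself. In the EA model, a lasting plateau of $\Delta$
below unity would require either that $I$ vanish or that the outer peak
fail to become a $\delta$ function.

These results do not decide how many pure states the three-dimensional EA
model has, since we do not determine whether $I$ vanishes. Nor have we
shown that the factor $1/2$ in Eq.~(\ref{eq:slow}) is optimal. That would
require a proof that the interior peaks of the SK model have width of order
$N^{-1/2}$.

\end{document}
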